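\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{exttheorem}{Theorem}
\renewcommand{\theexttheorem}{\Alph{exttheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{probl}[lemma]{Problem}
\newcommand\R{\mathbb R}
\newcommand\E{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\avg{\mathrm{avg}}
\newcommand\IR{(\mathrm{IR})}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\sign{sign}
\DeclareMathOperator\supp{supp}

\begin{document}
\title[Lattice conditions for rigidity]{Lattice conditions for the rigidity of independent functions in symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Astashkin and Malykhin proved that independent mean zero functions are rigid in a symmetric space $X$ (property $\IR$) if $X\supset L_2$, $X$ satisfies a lower $2$-estimate, and $X'$ has the Kruglov property. We prove that the first two conditions are necessary in every symmetric space other than $L_\infty$. We remove the third one for all Orlicz spaces, all Lorentz spaces $\Lambda_\psi$, and all spaces containing some $L_p$, $p<2$. We also characterize the spaces in which the averaged widths are bounded below by $c(1-n/N)^{1/2}$. The three problems posed by Astashkin and Malykhin are solved as a consequence.
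\end{abstract}

\section{Introduction}

A system of $N$ functions is called rigid if no subspace of dimension much smaller than $N$ approximates all its members well. Orthonormal systems in $L_2$ are the basic example. This paper concerns the rigidity of independent functions in a symmetric space (s.s.) $X$ on $[0,1]$; the terminology is collected in Section~\ref{sec_prelim}.

Write $\rho(f,V)=\inf_{v\in V}\|f-v\|_X$. The Kolmogorov width of a finite set $F=\{f_1,\dots,f_N\}\subset X$ and its averaged versions are
\begin{gather*}
d_n(F,X)=\inf_{\dim V\le n}\max_k\rho(f_k,V),\\
d_n^\avg(F,X)_q=\inf_{\dim V\le n}\Big(\frac1N\sum_{k=1}^N\rho(f_k,V)^q\Big)^{1/q}.
\end{gather*}
Call $F$ \emph{admissible} if the $f_k$ are independent, have mean zero, and satisfy $\|f_k\|_X\ge1$. Following \cite{AM}, we write $X\in\IR$ if there is $\gamma>0$ such that $d_{\gamma N}(F,X)\ge\gamma$ for all $N$ and all admissible sets of $N$ functions.

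Malykhin \cite{M} showed that $L_1\in\IR$ and that $L_p\notin\IR$ for $2<p<\infty$. Malykhin and Ryutin \cite{MR} proved rigidity for $1<p\le2$ and asked for a description of the s.s.'s in which it holds. Astashkin and Malykhin \cite{AM} proved that $L_\infty\in\IR$ and took up the general question. Their main result involves the condition
\begin{equation}\tag{$*$}
L_2\subset X\quad\text{and}\quad X\text{ satisfies a lower $2$-estimate.}
\end{equation}

\begin{exttheorem}[{\cite[Theorem 1]{AM}}]\label{thA}
If $X$ satisfies $(*)$ and the associated space $X'$ has the Kruglov property, then $X\in\IR$.
\end{exttheorem}

They also found two obstructions \cite[Theorems 2, 3]{AM}. The property fails if $X\ne L_\infty$ and the fundamental function of $X$ is not $O(t^{1/2})$. It also fails if $X$ has the Kruglov property and some $\ell_q$, $q>2$, is roughly lattice finitely representable in $X$. These results do not decide the case of $L_{2,q}$, $q<2$, or of many Orlicz spaces. Our first theorem contains both obstructions.

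\begin{theor}\label{th1}
Every s.s. $X\ne L_\infty$ with the property $\IR$ satisfies $(*)$.
\end{theor}

Thus Theorem~\ref{thA} becomes a criterion. Next we extend it to spaces for which $X'$ need not have the Kruglov property. Put
$$
\eta_X(t)=\sup\{\|x\|_X:\ \|x\|_2\le1,\ m(\supp x)\le t\}.
$$

\begin{theor}\label{th2}
Let $X$ satisfy $(*)$ and one of the following conditions:

{\rm(a)} $X'$ is $D$-convex; this holds for all Orlicz spaces $X$ and all Lorentz spaces $X=\Lambda_\psi$;

{\rm(b)} $\sum_{i\ge0}\eta_X(2^{-i})<\infty$; this holds if $L_p\subset X$ for some $p<2$.

\noindent Then there is $c=c(X)>0$ such that for all admissible $F$ and all $n<N$
\begin{equation}\label{linear}
d_n^\avg(F,X)_1\ge c\,(1-n/N).
\end{equation}
In particular, $X\in\IR$. For identically distributed $f_1,\dots,f_N$, condition $(*)$ alone implies \eqref{linear}, with $c$ independent of the distribution.
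\end{theor}

The order in \eqref{linear} is optimal, as one sees by taking for $V$ the span of $n$ of the (normalized) functions.

The method of \cite{AM} yields an estimate of a different form, namely
\begin{equation}\label{root}
d_n^\avg(F,X)_2\ge c\,(1-n/N)^{1/2}\quad\text{for all admissible $F$ and $n<N$.}
\end{equation}
By \cite[Theorem 4]{AM}, it holds if $X$ is separable and, for some $B$, all independent mean zero $g_j\in X'$ satisfy the von Bahr--Esseen inequality
\begin{equation}\label{BE}
\Big\|\sum_j g_j\Big\|_{X'}\le B\Big(\sum_j\|g_j\|_{X'}^2\Big)^{1/2}.
\end{equation}
We prove the converse.

\begin{theor}\label{th3}
Let $X\ne L_\infty$ be an s.s. Then \eqref{root} holds with some $c>0$ if and only if $X$ is separable and \eqref{BE} holds with some $B$.
\end{theor}

For example, $L\log^\alpha L$ with $0<\alpha<1/2$ has the property $\IR$ but fails \eqref{root}. So Theorem~\ref{th2} cannot be reached through \eqref{root}.

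These theorems settle Problems 3.11, 3.14 and 3.18 of \cite{AM}:
\begin{itemize}
\item $X$ and $X'$ both have $\IR$ exactly when $X$ is $L_1$, $L_2$ or $L_\infty$;
\item $L_{2,q}\notin\IR$ for $1\le q<2$;
\item an Orlicz space $L_\Phi$ has $\IR$ exactly when $\Phi(au)\le Ka^2\Phi(u)$ for some $K$ and all $a,u\ge1$.
\end{itemize}

It is natural to expect that $\IR$ is equivalent to $(*)$ for every $X\ne L_\infty$. We prove necessity in full. Sufficiency remains open for the spaces covered by neither Theorem~\ref{thA} nor Theorem~\ref{th2}.

Section~\ref{sec_prelim} contains definitions and auxiliary estimates. The theorems and their corollaries are proved in Section~\ref{sec_main}.

\section{Preliminaries}\label{sec_prelim}

\subsection{Symmetric spaces}
We refer to \cite{KPS,LT} for the standard facts below. Let $m$ be Lebesgue measure and $\lambda_x(t)=m\{|x|>t\}$. An s.s. is a Banach space $X$ of measurable functions on $[0,1]$ such that $x\in X$ and $\lambda_y\le\lambda_x$ imply $y\in X$ and $\|y\|_X\le\|x\|_X$. The norm of a random variable on another probability space is defined through its distribution. A function with finitely many values is called simple.

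The fundamental function is $\phi_X(t)=\|\chi_{[0,t]}\|_X$. We assume $\phi_X(1)=1$, so that $\|x\|_1\le\|x\|_X\le\|x\|_\infty$. If $X\ne L_\infty$, then $\phi_X(0+)=0$.

The associated space $X'$ is normed by $\|y\|_{X'}=\sup\{\int xy:\|x\|_X\le1\}$, and $\phi_X(t)\phi_{X'}(t)=t$. Conditional expectations are contractions in $X'$. If $X$ is separable, they are also contractions in $X$, and $X^*=X'$.

Whenever $L_2\subset X$, we write $C_0$ for the norm of this embedding. Then
$$
\|x\|_X\le C_0\|x\|_2,\qquad \|y\|_2\le C_0\|y\|_{X'}.
$$
The letters $c,C$ denote positive constants depending only on $X$.

An s.s. has the \emph{Kruglov property} if, together with $y$, it contains the sum of a Poisson(1) number of independent copies of $y$.

A \emph{mixture} of $y_1,\dots,y_N$ is a function $y$ with $\lambda_y=\sum\pi_l\lambda_{y_l}$, where $\pi_l\ge0$ and $\sum\pi_l=1$. An s.s. is \emph{$D$-convex} if the mixtures of elements of its unit ball have uniformly bounded norms. This notion is due to Kalton; see \cite[\S6]{MS}, where equal weights are used, which affects only the constant.

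Orlicz and Marcinkiewicz spaces are $D$-convex \cite[\S6]{MS}. Up to equivalence of norms, the space associated with an Orlicz space $L_\Phi$ is the Orlicz space of the complementary function, which may take the value $+\infty$. The space associated with the Lorentz space $\Lambda_\psi$, normed by $\int_0^1x^*\,d\psi$ with $\psi$ concave, is a Marcinkiewicz space. This justifies the examples in Theorem~\ref{th2}(a). If $L_p\subset X$ with $p<2$, H\"older's inequality gives $\eta_X(t)=O(t^{1/p-1/2})$, which justifies the example in (b).

\subsection{Lattice properties}
The space $X$ satisfies a \emph{lower $2$-estimate} if $\|\sum x_j\|_X^2\ge c\sum\|x_j\|_X^2$ for all finite families of disjoint functions. An \emph{upper $2$-estimate} is the reverse inequality. A lower $2$-estimate in $X$ implies an upper one in $X'$ \cite[Proposition 1.f.5]{LT}.

\begin{lemma}\label{simple}
{\rm(i)} If $\|x\|_X\le C\|x\|_2$ for simple $x$, then $L_2\subset X$.

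{\rm(ii)} If a lower $2$-estimate holds for simple functions, then it holds in $X$, simple functions are dense in $X$, and $X$ is separable.
\end{lemma}

\begin{proof}
Part (i) follows from the completeness of $X$ and the embedding $X\subset L_1$.

In (ii), uniform approximation extends the estimate to bounded functions. For $x\in X$, the truncations $x\chi_{\{|x|\le j\}}$ form a Cauchy sequence. Otherwise $|x|$ would dominate infinitely many disjoint bounded functions with norms bounded away from zero, contradicting the estimate. The limit is $x$, since $X\subset L_1$. This gives density and extends the estimate to $X$. Finally, $\phi_X(1/N)\le CN^{-1/2}$, so $\phi_X(0+)=0$ and $X$ is separable.
\end{proof}

\subsection{Comparison of distributions}
The next lemma is a special case of the Johnson--Schechtman inequality \cite{JS}. We include a short proof.

\begin{lemma}\label{JS}
Let $L_2\subset X$, let $y_1,\dots,y_J\in X$ be disjoint, and let $\xi_1,\dots,\xi_J$ be independent with $\lambda_{\xi_j}=\lambda_{y_j}$. Then $\|\sum\xi_j\|_X\le C\|\sum y_j\|_X$.
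\end{lemma}

\begin{proof}
Let $y=\sum y_j$ have norm one, so that $\lambda_y(t)\le\min(1,1/t)$. Let $Z_r$ be the $r$-th largest of the $|\xi_j|$. By independence, $\lambda_{Z_r}\le\lambda_y^r/r!$. Hence $Z_1$ and $Z_2$ have norm at most one. For $r\ge3$,
$$
\|Z_r\|_2^2\le\frac1{r!}\int_0^\infty 2t\min(1,t^{-3})\,dt=\frac3{r!}.
$$
Therefore $\|\sum\xi_j\|_X\le2+C_0\sum_{r\ge3}(3/r!)^{1/2}$.
\end{proof}

In the next two lemmas $X$ satisfies $(*)$ and $Y=X'$.

\begin{lemma}\label{sumdist}
If $\lambda_z\le\sum_a\lambda_{z_a}$ for a finite family $z_a\in Y$, then $\|z\|_Y^2\le C\sum_a\|z_a\|_Y^2$. In particular, this applies to $z=\max_a|z_a|$.
\end{lemma}

\begin{proof}
Put $s=C_0(\sum\|z_a\|_Y^2)^{1/2}$. By Chebyshev's inequality, $\sum_a\lambda_{z_a}(s)\le1$. Hence the functions $z_a\chi_{\{|z_a|>s\}}$ have disjoint copies on $[0,1]$. Their sum dominates $z\chi_{\{|z|>s\}}$ in distribution, and by the upper $2$-estimate it has norm at most $Cs$. The remaining part of $z$ is bounded by $s$.
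\end{proof}

\begin{lemma}\label{mult}
Suppose that all mixtures of $y_1,\dots,y_N$ have norm at most $D$ in $Y$. For each $l$ let $c_l$ be a simple random variable independent of $y_l$, with $|c_l|\le\theta$. Then
$$
\big\|\max_l|c_ly_l|\big\|_Y^2\le CD^2\Big(\theta^2+\sum_l\E c_l^2\Big).
$$
\end{lemma}

\begin{proof}
For $j\ge0$ put
$$
p_{lj}=\PP\{2^{-j-1}\theta<|c_l|\le2^{-j}\theta\},\qquad n_j=\sum_lp_{lj}.
$$
For the finitely many $j$ with $n_j>0$, let $\bar y_j$ be the mixture of the $y_l$ with weights $p_{lj}/n_j$. The distribution function of $\max_l|c_ly_l|$ is at most $\sum_j\lceil n_j\rceil\lambda_{2^{-j}\theta\bar y_j}$. Apply Lemma~\ref{sumdist} and note that
$$
\sum_j(n_j+1)4^{-j}\theta^2\le4\sum_l\E c_l^2+2\theta^2.\qedhere
$$
\end{proof}

\subsection{Widths}
We write $|x|$ for the Euclidean norm on $\R^N$ and $e_1,\dots,e_N$ for the standard basis. Kashin's theorem \cite{K} states that for $\gamma\in(0,1)$ and all large $N$ there is a subspace $E\subset\R^N$, $\dim E\le\gamma N$, such that
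\begin{equation}\label{kashin}
\min_{y\in E}\|x-y\|_{\ell_\infty^N}\le C_\gamma N^{-1/2}|x|,\qquad x\in\R^N.
\end{equation}

\section{Main results}\label{sec_main}

\subsection{Spaces with the (IR) property}
As in \cite{MR}, we bound the width by pairing the approximation errors with a random vector that annihilates the approximants. In \cite{MR} this vector is a fixed projection of an independent system, and without the Kruglov property its coordinates may be too large. We build it step by step and freeze each coordinate as soon as it becomes large. This device comes from discrepancy theory; compare the walk of Lovett and Meka \cite{LM}.

\begin{proof}[Proof of Theorem~\ref{th2}]
Put $Y=X'$. We may assume $\|f_k\|_X=1$. Fix $V\subset X$ with $\dim V\le n$, and let $v_k\in V$ be best approximants to the $f_k$. Put $\rho_k=\|f_k-v_k\|_X\le1$. The subspace
$$
W=\Big\{x\in\R^N:\sum_kx_kv_k=0\Big\}
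$$
has dimension $\nu\ge N-n$. Let $\Pi$ be the orthogonal projection onto $W$. We shall prove that $\sum_k\rho_k\ge c\nu$.

\smallskip
\emph{Step 1. Norming functions.}
On the unit square put $F_k(s,t)=f_k(s)-f_k(t)$. These functions are independent and symmetrically distributed. Taking the conditional expectation with respect to $s$ shows that $\|F_k\|_X\ge1$. For every simple $W$-valued random vector $w$, the approximants cancel in $\sum F_kw_k$, so
\begin{equation}\label{duality}
\E\sum_kF_kw_k\le2\sum_k\rho_k\|w_k\|_Y.
\end{equation}

For each $l$ there is a simple odd function $g_l$ of $F_l$ with
$$
F_lg_l\ge0,\qquad\|g_l\|_Y\le1,\qquad\E F_lg_l=\tfrac12.
$$
Indeed, choose $y\ge0$ with $\|y\|_Y\le1$ and $\E|F_l|y>1/2$. Then choose a simple function $\zeta$ of $|F_l|$ with $0\le\zeta\le|F_l|$ and $\E\zeta y>1/2$. Take $g_l=\kappa\sign F_l\cdot\E(y\mid\zeta)$ with a suitable $\kappa\in(0,1]$.

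\smallskip
\emph{Step 2. Levels.}
Write $\eta_i=\eta_X(2^{-i})$. We define a level $L_l$ and a constant $K$ as follows.
\begin{itemize}
\item In case (a) there is only the level $0$: put $L_l=0$ and $K=\eta_0$.
\item In case (b) put $L_l=0$ if $|g_l|\le2$, and $L_l=i\ge1$ if $2^i<|g_l|\le2^{i+1}$. Put $K=\sum_{i\ge0}\eta_i$.
\end{itemize}
Below, $i$ runs over $0,\dots,I$, where $I$ is the highest level that occurs. Set
$$
g_{l,i}=g_l\chi_{\{L_l=i\}},\qquad\theta_i=(\eta_i/K)^{1/2},
$$
so that $\sum\theta_i^2\le1$. Each $g_{l,i}$ is symmetrically distributed. Since $\|g_l\|_1\le1$, we have $\PP\{L_l\ge i\}\le2^{-i}$. This and duality give
\begin{equation}\label{levels}
\PP\{L_l=0\}\ge\tfrac12,\qquad\|g_l\chi_{\{L_l\ge i\}}\|_2\le\eta_i.
\end{equation}

For fixed $i$, all mixtures of $g_{1,i},\dots,g_{N,i}$ have norm at most a constant $D=D(X)$ in $Y$. In case (a) this is the hypothesis. In case (b) one can take $D=2$. This is clear for $i=0$. For $i\ge1$, a mixture is bounded by $2^{i+1}$ and its support has measure at most $u=\max_l\PP\{L_l=i\}$, while $2^i\phi_Y(u)\le1$.

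If the $f_l$ are identically distributed, we choose the $g_l$ identically distributed and proceed as in case (a), with $D=1$. No hypothesis beyond $(*)$ is then needed.

\smallskip
\emph{Step 3. Construction of $w$.}
Start with $w=0$. Perform the steps $(i,l)$ for $i=I,I-1,\dots,0$ and, within each level, for $l=1,\dots,N$. At step $(i,l)$, let
$$
S=\{k:|w_k|>2K\}
$$
for the current $w$, and let $Q$ be the orthogonal projection onto $\{x\in W:x_k=0\text{ for }k\in S\}$. Put
$$
d_{l,i}=(\Pi-Q)e_l,\qquad
a_{l,i}=\begin{cases}Qe_l,&|d_{l,i}|\le\theta_i,\\0,&|d_{l,i}|>\theta_i,\end{cases}
$$
and add $g_{l,i}a_{l,i}$ to $w$.

The vector $w$ stays in $W$. A coordinate that has entered $S$ never changes again, so $S$ only grows. Let $w^{(i)}$ and $S_i$ be the vector and the set after level $i$ has been completed.

The operator $\Pi-Q$ is an orthogonal projection of rank at most $\#S$. Hence $|d_{l,i}|^2=\Pi_{ll}-Q_{ll}$, and this can only increase if $S$ is replaced by $S_i$. Consequently,
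\begin{equation}\label{rank}
\sum_l|d_{l,i}|^2\le\#S_i.
\end{equation}
We also have
\begin{equation}\label{diag}
|a_{l,i}|^2\le\Pi_{ll},\qquad a_{l,i}(l)\ge\Pi_{ll}-\theta_i^{-2}|d_{l,i}|^2.
\end{equation}
The last inequality follows from $\theta_i\le1$ when $|d_{l,i}|\le\theta_i$. Otherwise its right-hand side is negative.

Let $\hat a_{l,i}$ and $\hat d_{l,i}$ be the vectors obtained at step $(i,l)$ when the construction is run with $g_l$ replaced by zero. They depend only on $(g_j)_{j\ne l}$, and they also satisfy \eqref{diag}. On the event $\{L_l\le i\}$ the two runs agree before step $(i,l)$. This has three consequences:
\begin{itemize}
\item the increment at this step equals $g_{l,i}\hat a_{l,i}$;
\item its inner product with the current $w$ has mean zero, because on $\{L_l\le i\}$ the current $w$ coincides with a vector independent of $g_l$;
\item $\E|\hat d_{l,i}|^2\le2\E|d_{l,i}|^2$, because $\PP\{L_l\le i\}\ge1/2$.
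\end{itemize}
The second fact, together with \eqref{levels} and \eqref{diag}, gives
$$
\E|w^{(i)}|^2\le\sum_l\Pi_{ll}\sum_{j\ge i}\E g_{l,j}^2\le\nu\eta_i^2.
$$
Thus $\E\,\#S_i\le\nu\eta_i^2/(4K^2)$. By \eqref{rank} and the third fact,
\begin{equation}\label{corr}
\sum_l\E|\hat d_{l,i}|^2\le\frac{\nu\eta_i^2}{2K^2}=\frac\nu2\,\theta_i^4.
\end{equation}

From now on $w=\sum_{l,i}g_{l,i}\hat a_{l,i}$ denotes the final vector.

\smallskip
\emph{Step 4. Correlation with the $F_k$.}
For $k\ne l$, independence gives $\E F_kg_{l,i}\hat a_{l,i}(k)=0$. The numbers $\beta_{l,i}=\E F_lg_{l,i}$ are nonnegative and satisfy $\sum_i\beta_{l,i}=1/2$. By \eqref{diag} and \eqref{corr},
\begin{equation}\label{lower}
\E\sum_kF_kw_k=\sum_{l,i}\beta_{l,i}\,\E\hat a_{l,i}(l)
\ge\frac\nu2-\frac12\sum_i\theta_i^{-2}\cdot\frac\nu2\,\theta_i^4\ge\frac\nu4.
\end{equation}

\smallskip
\emph{Step 5. Norms of the coordinates.}
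Either $|w_k|\le2K$, or the last change of $w_k$ was the one that took $|w_k|$ above $2K$. Hence
$$
|w_k|\le2K+\max_l|\Pi_{kl}g_l|+\max_i\max_l|c_{k,l,i}\,g_{l,i}|,
$$
where $c_{k,l,i}=\hat d_{l,i}(k)\chi_{\{|\hat d_{l,i}|\le\theta_i\}}$.

Since $\sum_l\Pi_{kl}^2\le1$, the second term has norm at most $C$ in $Y$ by Lemma~\ref{sumdist}. In the third term, $c_{k,l,i}$ is independent of $g_{l,i}$ and bounded by $\theta_i$. Apply Lemma~\ref{mult} to the inner maximum and Lemma~\ref{sumdist} to the outer one. Using $\sum\theta_i^2\le1$, we obtain
$$
\|w_k\|_Y\le C(1+b_k),\qquad b_k^2=\sum_{l,i}\E\,\hat d_{l,i}(k)^2.
$$
By \eqref{corr}, $\sum_kb_k^2\le\nu/2$.

Put $R=\sum\rho_k$, so that $\sum\rho_k^2\le R$. Now \eqref{duality}, \eqref{lower} and the Cauchy--Schwarz inequality give
$$
\nu\le C\big(R+\sqrt{\nu R}\,\big).
$$
Therefore $R\ge c\nu\ge c(N-n)$.
\end{proof}

\subsection{Spaces without the (IR) property}
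We treat the two parts of $(*)$ separately. The first argument adapts the use of Kashin's theorem in the proof of \cite[Theorem 2]{AM}.

\begin{proposition}\label{noL2}
If $X\ne L_\infty$ and $L_2\not\subset X$, then $X\notin\IR$.
\end{proposition}

\begin{proof}
Fix $\gamma\in(0,1)$ and put $\delta=\gamma/(2C_\gamma)$. By Lemma~\ref{simple}(i), there is a simple symmetrically distributed $f$ with $\|f\|_X=1$ and $\|f\|_2<\delta$. Let $\vec f=(f_1,\dots,f_N)$ consist of independent copies of $f$. By the law of large numbers, the probability $p_N$ of the event $\{|\vec f\,|>\delta\sqrt N\}$ tends to zero.

Put $\vec v=0$ on this event. Elsewhere let $\vec v$ be a best $\ell_\infty^N$-approximation to $\vec f$ from the subspace $E$ in \eqref{kashin}. The coordinates $v_k$ span a space of dimension at most $\gamma N$, and
$$
\|f_k-v_k\|_X\le C_\gamma\delta+\|f\|_\infty\phi_X(p_N).
$$
Since $\phi_X(0+)=0$, this is less than $\gamma$ for large $N$.
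\end{proof}

When the lower $2$-estimate fails, it may do so only for disjoint functions with very different norms and distributions. The following matrices, built by the doubling rule used for Walsh matrices, accommodate such families.

\begin{lemma}\label{matrix}
Let $b_1\ge\dots\ge b_J>0$, where each $b_j^2$ is an integer power of $2$ and $\sum b_j^2=1$. There exist an orthogonal matrix $U$ and a partition of its columns into $J$ groups with the following property. For each $j$, every row has exactly one nonzero entry in the $j$-th group, and this entry is $\pm b_j$.
\end{lemma}

\begin{proof}
We use an elementary observation. Let $s$ be an integer power of $2$. If a nonincreasing finite sequence of integer powers of $2$, none exceeding $s$, has sum at least $s$, then one of its partial sums equals $s$. This holds because $s$ and each partial sum are multiples of the next term.

We argue by induction on $J$. For $J=1$ take $U=(1)$. For $J>1$ all $b_j^2\le1/2$, so the sequence splits into two parts, each with sum of squares $1/2$. Multiply both parts by $\sqrt2$, and let $U'$ and $U''$ be the matrices given by the induction hypothesis. Repeating each along the diagonal, we may assume that they have the same order. Then
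$$
U=\frac1{\sqrt2}\begin{pmatrix}U'&U''\\U'&-U''\end{pmatrix}
$$
has the required properties.
\end{proof}

\begin{lemma}\label{block}
Let $L_2\subset X$, and suppose that $X$ satisfies no lower $2$-estimate. For every $\delta>0$ there exist an orthogonal matrix $U$ of some order $M$ and independent, symmetrically distributed, simple functions $f_1,\dots,f_M$ such that
$$
\|f_k\|_X=1,\qquad\|(U\vec f\,)_k\|_X\le\delta,\qquad k=1,\dots,M.
$$
\end{lemma}

\begin{proof}
Let $\delta'>0$. By Lemma~\ref{simple}(ii), there are finitely many disjoint simple functions $x_j$ of norm one and numbers $a_1\ge a_2\ge\dots>0$ such that
$$
\sum a_j^2=1,\qquad\Big\|\sum a_jx_j\Big\|_X\le\delta'.
$$
Let $b_j^2$ be the integer power of $2$ in $[a_j^2,2a_j^2)$. By the observation in the preceding proof, $b_1^2+\dots+b_J^2=1$ for some $J$.

Take $U$ from Lemma~\ref{matrix}. Choose the $f_l$ independent and symmetrically distributed, with $\lambda_{f_l}=\lambda_{x_j}$ when column $l$ belongs to the $j$-th group. Lemma~\ref{JS} gives
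$$
\|(U\vec f\,)_k\|_X\le C\Big\|\sum_{j\le J}b_jx_j\Big\|_X\le\sqrt2\,C\delta'.
$$
This is at most $\delta$ for small $\delta'$.
\end{proof}

We now show that many such families can be approximated by one subspace whose dimension is the size of a single family.

\begin{proposition}\label{nolower}
Let $L_2\subset X$, and suppose that $X$ satisfies no lower $2$-estimate. For every integer $r\ge2$ and every $\eps>0$ there exist $n$ and an admissible set $F$ of $rn$ functions with $d_n(F,X)\le\eps$.
\end{proposition}

\begin{proof}
For $i=1,\dots,r$ we choose successively positive numbers $s_i,\delta_i$. We then apply Lemma~\ref{block} with $\delta=\delta_i$ to get a matrix $U_i$ of order $M_i$ and a vector $\vec f^{\,i}$. Let $B_i$ be the largest $L_\infty$-norm of a coordinate of $\vec f^{\,i}$.

Start with $s_1=\delta_1=1$. At stage $i$, first take $s_i$ so large and then $\delta_i$ so small that
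\begin{equation}\label{choice}
C_0B_j\,\frac{s_j}{s_i}\le\frac\eps r,\qquad
\sqrt{M_j}\,\delta_i\,\frac{s_i}{s_j}\le\frac\eps r\qquad\text{for all }j<i.
\end{equation}

Put $n=M_1\cdots M_r$. Replace $U_i$ by the block diagonal matrix made of $n/M_i$ copies of it, and $\vec f^{\,i}$ by $n/M_i$ independent copies. Take the $r$ resulting vectors independent of each other. Their coordinates form an admissible set $F$ of $rn$ functions. The coordinates of $U_i\vec f^{\,i}$ still have norm at most $\delta_i$. Every row of $U_i^T$ has at most $M_i$ nonzero entries, and hence $\ell_1$-norm at most $\sqrt{M_i}$.

Let $V$ be the span of the $n$ coordinates of
$$
\vec u=\sum_{j=1}^rs_jU_j\vec f^{\,j}.
$$
For each $i$, the coordinates of $s_i^{-1}U_i^T\vec u$ lie in $V$, and
$$
s_i^{-1}U_i^T\vec u-\vec f^{\,i}=\sum_{j\ne i}\frac{s_j}{s_i}\,U_i^TU_j\vec f^{\,j}.
$$

If $j<i$, we use that $U_i^TU_j$ is an orthogonal matrix and that the coordinates of $\vec f^{\,j}$ are orthogonal in $L_2$. Each coordinate of $U_i^TU_j\vec f^{\,j}$ therefore has $L_2$-norm at most $B_j$, and $X$-norm at most $C_0B_j$.

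If $j>i$, the triangle inequality bounds the $X$-norm of each coordinate by $\sqrt{M_i}\,\delta_j$.

In both cases \eqref{choice} shows that the $j$-th summand contributes at most $\eps/r$. Hence every function in $F$ is within $\eps$ of $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Proposition~\ref{noL2} gives $L_2\subset X$. If the lower $2$-estimate failed, Proposition~\ref{nolower} with $r\ge1/\gamma$ and $\eps<\gamma$ would contradict the definition of $\IR$.
\end{proof}

\subsection{The estimate with the square root}

\begin{proof}[Proof of Theorem~\ref{th3}]
Sufficiency is \cite[Theorem 4]{AM}. Assume \eqref{root}. Then $X\in\IR$, so $X$ satisfies $(*)$ by Theorem~\ref{th1}. It is separable by Lemma~\ref{simple}.

Let $\xi_1,\dots,\xi_J$ be independent, let $h=h(\xi_1,\dots,\xi_J)$ be bounded with mean zero, and put $h_j(\xi_j)=\E(h\mid\xi_j)$. We claim that
\begin{equation}\label{bessel}
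\sum_j\|h_j\|_X^2\le C\|h\|_X^2.
\end{equation}
Integrating out the variables with $h_j=0$, we may assume that all $\alpha_j=\|h_j\|_X$ are positive. We may also assume $J\ge2$ and $\|h\|_X=1$.

For large $A$ put $A_j=\lceil A\alpha_j^2\rceil$ and $n=A_1\cdots A_J$. Take copies $\xi_{j,a}$ of $\xi_j$, $1\le a\le A_j$. Take also Rademacher functions $r_k$ indexed by the $n$ tuples $k=(k_1,\dots,k_J)$, $1\le k_j\le A_j$. Let all these variables be independent. The functions $r_k$ and
$$
f_{j,a}=h_j(\xi_{j,a})/\alpha_j
$$
form an admissible set with $N-n=\sum A_j$.

With $c$ from \eqref{root}, put $\tau=2C_0^2/c^2$ and $s=(\tau A/n)^{1/2}$. Let $V$ be spanned by the $n$ functions
$$
u_k=r_k+sH_k,\qquad H_k=h(\xi_{1,k_1},\dots,\xi_{J,k_J}).
$$
Then $\sum_k\rho(r_k,V)^2\le ns^2=\tau A$.

To approximate $f_{j,a}$, average $u_k/(s\alpha_j)$ over the $n/A_j$ tuples with $k_j=a$. As $A\to\infty$, the Rademacher part of this average has $L_2$-norm
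$$
(A_j/n)^{1/2}/(s\alpha_j)=\tau^{-1/2}+o(1).
$$
The average of the uniformly bounded functions $H_k-h_j(\xi_{j,a})$ tends to zero in $L_2$. Indeed, two of them are orthogonal if their tuples differ in every position other than $j$, and the proportion of the remaining pairs is at most $\sum_{i\ne j}1/A_i$. Thus $\rho(f_{j,a},V)\le C_0\tau^{-1/2}+o(1)$, uniformly in $j$ and $a$. Now \eqref{root} gives
$$
c^2\sum_jA_j\le\tau A+\big(c^2/2+o(1)\big)\sum_jA_j.
$$
Dividing by $A$ and letting $A\to\infty$, we get $\sum\alpha_j^2\le2\tau/c^2$. This proves \eqref{bessel}.

Finally, let $g_1,\dots,g_J\in X'$ be independent with mean zero, and let $x$ be bounded with $\|x\|_X\le1$. Apply \eqref{bessel} to $\xi_j=g_j$ and $h=\E(x\mid g_1,\dots,g_J)-\E x$. Since $\|h\|_X\le2$,
$$
\E\,x\sum_jg_j=\sum_j\E\,h_j(g_j)\,g_j\le C\Big(\sum_j\|g_j\|_{X'}^2\Big)^{1/2}.
$$
Bounded functions are dense in $X$, so \eqref{BE} follows.
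\end{proof}

\subsection{Criteria and concrete spaces}
Theorems~\ref{thA}, \ref{th1} and \ref{th2} combine into the following statement.

\begin{cor}\label{crit}
Let $X\ne L_\infty$. Suppose that $X'$ has the Kruglov property, or that condition {\rm(a)} or {\rm(b)} of Theorem~\ref{th2} holds. Then $X\in\IR$ if and only if $X$ satisfies $(*)$.
\end{cor}

Let $\Phi$ be a finite, increasing, convex function with $\Phi(0)=0$ and $\Phi(1)=1$.

\begin{cor}\label{orlicz}
The Orlicz space $L_\Phi$ has the property $\IR$ if and only if there is $K$ such that $\Phi(au)\le Ka^2\Phi(u)$ for all $a,u\ge1$.
\end{cor}

\begin{proof}
The inequality is known to imply $(*)$; see the proof of \cite[Corollary 3.7]{AM}. Theorem~\ref{th2}(a) then applies.

Conversely, let $L_\Phi\in\IR$. Its fundamental function is $\phi(t)=1/\Phi^{-1}(1/t)$. The lower $2$-estimate from Theorem~\ref{th1}, applied to indicators, gives $\phi(t)\ge c\sqrt N\phi(t/N)$ for all $N$ and $t\le1$. For $t=1/\Phi(u)$ this reads $\Phi(c\sqrt Nu)\le N\Phi(u)$. Take $N=\lceil a^2/c^2\rceil$.
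\end{proof}

In particular, $L\log^\alpha L\in\IR$ for all $\alpha>0$. The range $\alpha\ge1/2$ was obtained in \cite[Remark 3.8]{AM}, together with \eqref{root}. For $X=L\log^\alpha L$ with $\alpha<1/2$, the Rademacher functions satisfy
$$
\|r_1+\dots+r_N\|_{X'}\ge N\phi_{X'}(2^{-N})\ge cN^{1-\alpha}.
$$
So \eqref{BE} fails, and by Theorem~\ref{th3} so does \eqref{root}.

\begin{cor}
Let $1<p<\infty$ and $1\le q\le\infty$. Then $L_{p,q}\in\IR$ if and only if either $p<2$ and $q\le2$, or $p=q=2$.
\end{cor}

\begin{proof}
For $q<2$ the space $L_{2,q}$ does not contain $L_2$, so Theorem~\ref{th1} excludes it. The case $p=q=2$ is $L_2$, and the remaining cases are \cite[Corollaries 3.9, 3.12]{AM}.
\end{proof}

\begin{cor}
Both $X$ and $X'$ have the property $\IR$ if and only if $X$ is $L_1$, $L_2$ or $L_\infty$, up to equivalence of norms.
\end{cor}

\begin{proof}
These three spaces have $\IR$, which gives one direction. For the other, suppose first that neither $X$ nor $X'$ is $L_\infty$. By Theorem~\ref{th1}, both contain $L_2$, and so $L_2\subset X\subset X''\subset L_2$. If $X'=L_\infty$, then $\phi_X(t)\le Ct$. Hence $\|x\|_X\le C\|x\|_1$ for simple $x$, and $X=L_1$.
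\end{proof}

One question remains before the description of the class $\IR$ is complete.

\begin{probl}
Does $(*)$ imply $X\in\IR$ for every s.s. $X$?
\end{probl}

By Corollary~\ref{crit}, a counterexample $X$ could contain no $L_p$ with $p<2$, and $X'$ could be neither $D$-convex nor a space with the Kruglov property.

\begin{thebibliography}{9}
\bibitem{AM} S.~V. Astashkin, Yu.~V. Malykhin, \emph{Rigidity of sets of independent functions in symmetric spaces}, arXiv:2607.06530 (2026).

\bibitem{JS} W.~B. Johnson, G. Schechtman, \emph{Sums of independent random variables in rearrangement invariant function spaces}, Ann. Probab. \textbf{17} (1989), 789--808.

\bibitem{K} B.~S. Kashin, \emph{Diameters of some finite-dimensional sets and classes of smooth functions}, Math. USSR-Izv. \textbf{11} (1977), 317--333.

\bibitem{KPS} S.~G. Krein, Yu.~I. Petunin, E.~M. Semenov, \emph{Interpolation of Linear Operators}, Amer. Math. Soc., Providence, 1982.

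\bibitem{LT} J. Lindenstrauss, L. Tzafriri, \emph{Classical Banach Spaces II}, Springer, Berlin, 1979.

\bibitem{LM} S. Lovett, R. Meka, \emph{Constructive discrepancy minimization by walking on the edges}, SIAM J. Comput. \textbf{44} (2015), 1573--1582.

\bibitem{M} Yu.~V. Malykhin, \emph{Widths and rigidity}, Sb. Math. \textbf{215} (2024); arXiv:2205.03453.

\bibitem{MR} Yu.~V. Malykhin, K.~S. Ryutin, \emph{Widths and rigidity of unconditional sets and random vectors}, arXiv:2404.10098.

\bibitem{MS} S.~J. Montgomery-Smith, E.~M. Semenov, \emph{Random rearrangements and operators}, arXiv:math/9704213.
\end{thebibliography}

\end{document}
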